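# Arithmetic Equations for the Power Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work in ZF, set theory without the Axiom of Choice. Halbeisen and Shelah proved that $\mathrm{fin}(\mathfrak m)<2^{\mathfrak m}$ and $\mathrm{seq}^{1\text{-}1}(\mathfrak m)\neq 2^{\mathfrak m}$ for every infinite cardinal $\mathfrak m$. We show that the first result is an isolated exception. If $p$ is any non-constant polynomial with natural coefficients other than $p(x)=x$, then it is consistent that $2^{\mathfrak m}=\mathrm{fin}(p(\mathfrak m))$ for some infinite $\mathfrak m$. For instance, an infinite set can have exactly as many subsets as finite binary relations. We also prove in ZF that these are the only ways to write $2^{\mathfrak m}$ as a polynomial in the cardinals $\mathrm{fin}(\mathfrak m^j)$, or as a product of natural numbers and the cardinals $\mathrm{fin}(\mathfrak m^j)$, $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$ and $\mathrm{seq}(\mathfrak m)$.

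## Section 0: *Introduction, Notation and Known Facts*

*Introduction:* Under AC, a set built from an infinite set $S$ by finitary operations is smaller than $\mathcal P(S)$. Without AC it may be larger. The question of this paper is when the two can have *exactly* the same size.

Halbeisen and Shelah [HS1] showed in ZF that $2^{\mathfrak m}$ differs from $\mathrm{fin}(\mathfrak m)$, $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$ and $\mathrm{seq}(\mathfrak m)$. They also noted that $2^{\mathfrak m}=2^k\cdot\mathrm{fin}(\mathfrak m)$ is consistent for $k\geq1$. Their count of $2^{2n+1}$ subsets over $n$ atoms of the Mostowski model corresponds to $2^{\mathfrak m}=2\cdot\mathrm{fin}(\mathfrak m)^2$. Later work compared further pairs of cardinals [HS2], and replaced injections by finite-to-one maps ([Fo], [Sh]) or by surjections [PSW]. These papers treat particular relations. Here we decide a whole family of equations.

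Let $\tau(\mathfrak m)$ be one of the following:

1) a product of natural numbers and of factors $\mathrm{fin}(\mathfrak m^j)$, $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$, $\mathrm{seq}(\mathfrak m)$;

2) a polynomial with natural coefficients in $\mathrm{fin}(\mathfrak m),\mathrm{fin}(\mathfrak m^2),\dots$

We prove that $2^{\mathfrak m}=\tau(\mathfrak m)$ can hold for an infinite $\mathfrak m$ *iff* $\tau$ has the form
$$2^{a_0}\cdot\mathrm{fin}(\mathfrak m)^{a_1}\cdot\mathrm{fin}(\mathfrak m^2)^{a_2}\cdots\mathrm{fin}(\mathfrak m^d)^{a_d}$$
and is neither a constant nor $\mathrm{fin}(\mathfrak m)$ itself.

Section 1 contains the consistency proof. We build a homogeneous structure with exactly $p(n)$ types over every closed set of size $n$. Its parameters have to solve a Diophantine equation, which we solve with Prouhet's identities for equal sums of like powers [Pr]. Sections 2 and 3 contain the results provable in ZF.

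Counting over finite supports goes back to Ellentuck [El] and is the method of [HS1]. The connection between Dedekind-finite power sets and $\aleph_0$-categorical theories is also known (see [Wa], [Tr], [BBH]).

We do not solve the problem for all finitary operations. The equations $2^{\mathfrak m}=\mathrm{fin}(\mathrm{fin}(\mathfrak m))$ and $2^{\mathfrak m}=\mathfrak m\cdot\mathrm{fin}(\mathfrak m^2)$ are not decided here, nor are general sums involving $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$.

*Notation:* We write $\mathrm{fin}(S)$, $\mathrm{seq}(S)$ and $\mathrm{seq}^{1\text{-}1}(S)$ for the sets of finite subsets, finite sequences and finite injective sequences of $S$. We put $n^\star:=|\mathrm{seq}^{1\text{-}1}(n)|$, so that $n^\star\geq 2^n$. For a polynomial $p=\sum a_jx^j$ with natural coefficients, $p(S)$ is the disjoint union of the sets $a_j\times S^j$. Thus $\mathrm{fin}(p(\mathfrak m))$ is the product displayed above. In a permutation group, $\mathrm{fix}(E)$ is the pointwise stabiliser of $E$.

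*Expressions:* An *expression* $\tau$ is a polynomial with natural coefficients in $\mathfrak m$, the $\mathrm{fin}(\mathfrak m^j)$, $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$ and $\mathrm{seq}(\mathfrak m)$. It defines a set $\tau(S)$ for every $S$. A member of $\tau(S)$ involves finitely many elements of $S$, its *entries*. An injection $a:S\to S'$ induces an injection $\tau(a):\tau(S)\to\tau(S')$.

The following results will be used.

**Kuratowski's Theorem** (ZF): $\mathcal P(S)$ has a countably infinite subset *iff* $S$ can be mapped onto $\omega$.

*Proof:* See [Ha]. ∎

**Coding Lemma** (ZF): There are bijections from $\gamma$ onto $\mathrm{fin}(\gamma)$ and onto $\mathrm{seq}(\gamma)$, defined uniformly for all infinite ordinals $\gamma$.

*Proof:* See [HS1], Corollary 3. ∎

**Burnside's Theorem:** Let $\Gamma$ be a finite group. Two finite $\Gamma$-sets are isomorphic if each subgroup of $\Gamma$ has the same number of fixed points in both.

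*Proof:* See [Bu], Chapter XII. ∎

We also use Hartogs' Theorem, the Jech–Sochor Embedding Theorem [Je], and the theorems of Fraïssé and Ryll-Nardzewski [Ho]. For countable structures in countable languages the last two need no choice.

## Section 1: *The consistency result*

In this section the ground model satisfies AC. Fix a non-constant polynomial $p\neq x$ with natural coefficients and put $q(x):=p(x)-x$. Then $q$ has some degree $d\geq0$ and a leading coefficient $a>0$.

We start with the arithmetic. Positive integers $j_1,\dots,j_r$ define an operator $N$ on polynomials in $y$:
$$(N\psi)(y):=y\,\psi(y+1)+\sum_{i=1}^r\bigl(\psi(y+1+j_i)-\psi(y+1)\bigr).$$
Applying it $k$ times to the constant $1$ gives a monic polynomial $N^k1$ of degree $k$.

**Lemma 1:** There are $r\geq1$, positive integers $j_1,\dots,j_r$ and natural numbers $b,c_1,\dots,c_d$ such that
$$q(y+b)=r+\sum_{k=1}^d c_k\cdot(N^k1)(y).\tag{1}$$

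*Proof:* If $d\leq1$, choose $b$ with $q(b)\geq1$, and put $r:=q(b)$ and all $j_i:=1$. For $d=1$ put $c_1:=a$. This works because $N1=y$. From now on let $d\geq2$.

Code the $j_i$ by $P(z):=\sum_i z^{j_i}$. Every non-zero polynomial with natural coefficients and $P(0)=0$ is such a code. Write
$$P(1+X)=r+e_1X+e_2X^2+\cdots.$$
With $\Delta\psi(y):=\psi(y+1)-\psi(y)$ we have, for $\psi$ of degree less than $d$,
$$(N\psi)(y)=y\,\psi(y+1)+\sum_{k=1}^{d-1}e_k\,(\Delta^k\psi)(y+1).$$

For the moment regard $b,e_1,\dots,e_{d-1}$ as indeterminates. There is a unique expansion
$$q(y+b)=\sum_{k=0}^d c_k\cdot N^k1\qquad\text{with } c_k\in\mathbb Z[b,e_1,\dots,e_{d-1}].$$
We have to arrange that $c_0=r$ and $c_1,\dots,c_d\geq0$.

Give $y$ and $b$ weight $1$, and give $e_k$ weight $k+1$. Since $\Delta$ lowers weights, $N$ raises them by at most $1$. So $N^k1$ has weight at most $k$, and downward induction shows that $c_k$ has weight at most $d-k$. Moreover:

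(α) The coefficient of $b^{d-k}$ in $c_k$ is $a\binom dk$. To see this, set all $e_i=0$ and compare the terms of weight $d$. In particular $c_d=a$.

(β) Among the $c_k$, only $c_0$ contains $e_{d-1}$, and it does so in the single term $-\kappa e_{d-1}$, where $\kappa:=a\,(d-1)!$. Indeed $e_{d-1}$ has weight $d$, so among the $N^k1$ it occurs only in $N^d1$. Its coefficient there is $(d-1)!$.

Now consider the polynomials
$$R(z):=1-(1-z)^d,\qquad R_i(z):=z\,(z^{2^i}-1)^{d-1}.$$
They vanish at $0$, and modulo $X^d$ we have
$$R(1+X)\equiv1,\qquad R_i(1+X)\equiv 2^{i(d-1)}X^{d-1}.\tag{2}$$
For an integer polynomial $F$, let $F^-$ be the sum of its negative terms with the signs reversed. Take a large $L$, put $H:=2^L$, and let
$$P_0:=\kappa R^-+2^{d-1}\sum_{i<L}R_i^-.$$
All estimates below are for $L\to\infty$ with $q$ fixed. The polynomial $R_i^-$ has degree at most $d\,2^i$, and the sum of its coefficients is positive and bounded. Hence $1\leq P_0(1)=O(L)$, and the numbers $e_k$ belonging to $P_0$ satisfy $0\leq e_k=O(H^k)$.

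Let $b$ be the least natural number with
$$a\,b^d\geq\kappa\bigl(e_{d-1}+\tfrac12H^{d-1}\bigr).$$
Then $b$ has the exact order $H^{(d-1)/d}$, so $b=o(H)$.

A monomial $b^ie_{k_1}\cdots e_{k_v}$ with $v\geq1$ and of weight at most $w$ has size $O(b^iH^{w-i-v})$. This is $O(H^{w-1})$, and the size is $o(H^{w-1})$ unless the monomial is $e_{w-1}$.

For $1\leq k<d$ the term $a\binom dk b^{d-k}$ has the order $H^{d-k-1+k/d}$. It therefore dominates $c_k$, and $c_k>0$ for large $L$. For $k=0$ we obtain
$$c_0=a\,b^d-\kappa e_{d-1}+o(H^{d-1})=\tfrac{\kappa}{2}H^{d-1}+o(H^{d-1}).$$
So for large $L$, division with remainder gives
$$c_0-P_0(1)=\kappa s+s',\qquad 0\leq s<H^{d-1},\quad 0\leq s'<\kappa .$$
Write $s=\sum_{i<L}s_i2^{i(d-1)}$ with $0\leq s_i<2^{d-1}$, and put
$$P:=P_0+s'R+\sum_{i<L}s_iR_i .$$
By the choice of $P_0$, the coefficients of $P$ are natural numbers, and $P(0)=0$.

By (2), the new value of $r$ is $P_0(1)+s'$. The number $e_{d-1}$ has grown by $s$, and $e_1,\dots,e_{d-2}$ are unchanged. By (β), the numbers $c_1,\dots,c_d$ are unchanged, while $c_0$ has decreased by $\kappa s$. Hence $c_0=r$ for $P$. ∎

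For $p=x^2$, for example, one may take $r=j_1=1$, $b=2$, $c_1=2$ and $c_2=1$.

We turn a solution of (1) into a structure. Take $r$ *anchor colours*, of lengths $j_1,\dots,j_r$. For $1\leq k\leq d$ take $c_k$ *leaf colours* of length $k$. A *configuration* is a set with the following structure.

1) Every point has one colour, and is accordingly an *anchor* or a *leaf*.

2) There is a colour-preserving permutation $f$. The length of each cycle of $f$ is the length of its colour.

3) There is a map $\alpha$ which sends every point to an anchor and fixes all anchors.

4) For every anchor $x$, the fibre $\alpha^{-1}(x)$ is linearly ordered with least element $x$.

No further relation between $f$, $\alpha$ and the orders is required.

Substructures are the subsets closed under $f$ and $\alpha$. The substructure $\langle x\rangle$ generated by a point consists of its cycle, the anchors of the points of this cycle, and the cycles of these anchors. So it has bounded size. Unions and intersections of substructures are substructures.

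Two finite configurations can be amalgamated disjointly over a common, possibly empty, substructure: one only has to amalgamate the linear orders on the fibres of the common anchors. Hence the finite configurations have a Fraïssé limit $W$. It is infinite because $r\geq 1$.

Let $K$ be a set of $r+b$ new points and put $A:=W\cup K$. Let $G$ be the automorphism group of $W$, acting trivially on $K$. Call $B\subseteq A$ *closed* if it is the union of $K$ and a finite substructure of $W$.

For closed $B$, let $T(B)$ be the set of orbits of $\mathrm{fix}(B)$ on $A$. Let $\Gamma_B$ be the group induced on $B$ by its setwise stabiliser in $G$. This group acts on $T(B)$.

**Fact 1:** If $\pi\in\Gamma_B$ has $n$ fixed points in $B$, then it has exactly $p(n)$ fixed points in $T(B)$.

*Proof:* Put $u:=n-r-b$. This is the number of fixed points in $B\cap W$. The points of $B$ are singleton orbits, and $n$ of them are fixed.

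By homogeneity, the other orbits correspond to the isomorphism types over $B$ of the pointed extensions $(B\cup\langle x\rangle,x)$ with $x\notin B$. If $x$ is an anchor, its type is determined by its colour. This gives $r$ orbits, all fixed by $\pi$.

Now let $x$ be a leaf of a given colour of length $k$. None of $x,fx,\dots,f^{k-1}x$ lies in $B$. Add them to $B\cap W$ in this order. At each step one of two things happens.

- The anchor of the leaf is already present. We record the point which immediately precedes the leaf in its fibre, among the points present. Any point present may occur.
- The anchor is not yet present. We record its colour $i$, and add the $j_i$ points of its cycle together with the leaf.

Added points are named by the order in which they appear, a new cycle of anchors being listed from the anchor of the leaf. The resulting records correspond bijectively to the types. A type is fixed by $\pi$ *iff* every point of $B$ named in its record is fixed.

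To count these records, let $v$ be the number of points which may be named at a given step. At the start $v=u$. There are $v$ choices which lead to $v+1$, and for each $i$ there is one choice which leads to $v+1+j_i$. In the variable $y=v+r$, one step is therefore described by the operator
$$\psi\longmapsto (y-r)\,\psi(y+1)+\sum_i\psi(y+1+j_i),$$
which is $N$. So this colour contributes $(N^k1)(u+r)$ fixed types.

By (1), the total number is $n+q(u+r+b)=n+q(n)=p(n)$. ∎

Say that $B$ *supports* $X\subseteq A$ if $X$ is invariant under $\mathrm{fix}(B)$.

**Fact 2:** If the closed sets $B$ and $B'$ both support $X$, then so does $D:=B\cap B'$.

*Proof:* Put $E:=B\cup B'$, and let $x,x'\notin D$ lie in the same orbit of $\mathrm{fix}(D)$. We show that $x\in X$ *iff* $x'\in X$.

By disjoint amalgamation, we can move $x$ by an element of $\mathrm{fix}(B)$ so that $\langle x\rangle\cap E\subseteq B$. Then $\langle x\rangle\cap B'\subseteq D$. Next we move it by an element of $\mathrm{fix}(B')$ so that $\langle x\rangle\cap E\subseteq B'$. Now $\langle x\rangle\cap E\subseteq D$. Neither move affects membership in $X$ or the type over $D$. Treat $x'$ in the same way.

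The extensions $E\cup\langle x\rangle$ and $E\cup\langle x'\rangle$ are now two disjoint amalgams of the same two structures over $D$. They can differ only in how the points of $E\setminus D$ are shuffled with those of $\langle x\rangle\setminus D$ in the fibres of anchors from $D$.

One passes from one shuffle to the other by repeatedly exchanging two neighbours $e\in E\setminus D$ and $z\in\langle x\rangle\setminus D$. Each intermediate amalgam is realised in $A$ over $E$. Since $e$ is missing from $B$ or from $B'$, each exchange preserves the type of the distinguished point over one of these two sets. So it preserves membership in $X$. ∎

Let $\mathcal V$ be the permutation model given by the set of atoms $A$, the group $G$ and finite supports. By Fact 2, every subset of $A$ in $\mathcal V$ has a least closed support.

For closed $B$, let $X_B$ be the set of subsets of $A$ with least closed support $B$. Let $Y_B$ be the set of those $z\in\mathrm{fin}(p(A))$ for which $B$ is the least closed set containing all entries of $z$. Both are finite $\Gamma_B$-sets.

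**Fact 3:** $X_B$ and $Y_B$ are isomorphic $\Gamma_B$-sets.

*Proof:* We use induction on $|B|$. Let $\Gamma$ be a subgroup of $\Gamma_B$. By Fact 1, every $\pi\in\Gamma$ has equally many fixed points in $T(B)$ and in $p(B)$. The number of orbits is the average number of fixed points. So $\Gamma$ has the same number $l$ of orbits on these two sets.

Let $B'$ range over the closed subsets of $B$. As $\Gamma$-sets,
$$\bigcup_{B'}X_{B'}\cong\mathcal P(T(B))\qquad\text{and}\qquad\bigcup_{B'}Y_{B'}=\mathcal P(p(B)).$$
Hence $\Gamma$ has $2^l$ fixed points in each of these disjoint unions.

Only $\Gamma$-invariant sets $B'$ contribute fixed points. For such a $B'\neq B$, the group $\Gamma$ acts through a subgroup of $\Gamma_{B'}$, so the two contributions agree by induction. Therefore $\Gamma$ has equally many fixed points in $X_B$ and in $Y_B$. Now apply Burnside's Theorem. ∎

**Theorem 1:** Let $p\neq x$ be a non-constant polynomial with natural coefficients. If ZF is consistent, then so is
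$$\mathrm{ZF}+\text{“there is an infinite }\mathfrak m\text{ with }2^{\mathfrak m}=\mathrm{fin}(p(\mathfrak m))\text{”}.$$

*Proof:* Choose one $B$ from each $G$-orbit of closed sets, together with an isomorphism $\varphi_B:X_B\to Y_B$ from Fact 3. For $g\in G$ and $X\in X_B$ put
$$\varphi(gX):=g\,\varphi_B(X).$$
This is well defined, because $\varphi_B$ commutes with the setwise stabiliser of $B$. It is a bijection from the power set of $A$ in $\mathcal V$ onto $\mathrm{fin}(p(A))$. Since it commutes with $G$, it belongs to $\mathcal V$.

The existence of this bijection, and the infinity of $A$, are statements about finitely many iterated power sets of $A$. The Jech–Sochor Theorem transfers them to a model of ZF. ∎

## Section 2: ZF ⊢ ($2^{\mathfrak m}=\tau(\mathfrak m)\rightarrow\tau(n)$ *is infinitely often a power of* 2) *for infinite* $\mathfrak m$

From here on we argue in ZF. The first lemma follows the proof of [HS1], Theorem 3. For finite-to-one maps compare [Fo] and [Sh].

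**Lemma 2:** If there is a finite-to-one map $h:\mathcal P(S)\to\mathrm{fin}(S)\times\omega$, then $S$ cannot be mapped onto $\omega$.

*Proof:* Suppose that $\rho:S\to\omega$ is onto. Given any sequence $\langle E_\beta:\beta<\delta\rangle$ of finite subsets of $S$, we define a finite subset which is not among them. By recursion this contradicts Hartogs' Theorem.

Call two points equivalent if they have the same signature
$$(\rho(x),\{\beta:x\in E_\beta\}).$$
The signatures are linearly ordered lexicographically, and each $E_\beta$ is a finite union of classes.

A class contained in no $E_\beta$ is determined by its value under $\rho$. Any other class is determined by the first $\beta$ for which $E_\beta$ contains it, and by its place among the classes in $E_\beta$. This defines a well-ordering of the classes, of some infinite type $\gamma$.

For $X\subseteq\gamma$ let $\tilde X$ be the union of the classes with index in $X$. Put
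$$\mathcal X:=\{X\subseteq\gamma: h(\tilde X)\in\{E_\beta:\beta<\delta\}\times\omega\}.$$
A set $X\in\mathcal X$ is determined by $h(\tilde X)$ and by its lexicographic place among the finitely many subsets of $\gamma$ with the same value. This gives an injection of $\mathcal X$ into $\mathrm{fin}(\gamma)\times\omega\times\omega$. The Coding Lemma turns it into a definite injection $\iota:\mathcal X\to\gamma$.

The diagonal set $Z:=\{\iota(X):X\in\mathcal X,\ \iota(X)\notin X\}$ is not in $\mathcal X$. So the first coordinate of $h(\tilde Z)$ is a new finite set. ∎

Now let $S$ be infinite, let $\tau$ be an expression, and let $\Phi:\tau(S)\to\mathcal P(S)$ be a bijection.

Send each member of $\tau(S)$ to the set of its entries and the total length of the sequences in it. This map is finite-to-one. By Lemma 2 and Kuratowski's Theorem, $\mathcal P(S)$ is Dedekind-finite. In particular $\mathrm{seq}$ does not occur in $\tau$. So $\tau(n)$ is finite for $n<\omega$, and we use the same symbol for its size.

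Every function from $S^k$ to $\omega$ is bounded. This follows by induction on $k$, taking the maximum over the last variable. Hence each $\mathcal P(S^k)$ is Dedekind-finite too.

**Lemma 3:** There are a countably infinite $\aleph_0$-categorical structure $M$ and a bijection $\Psi$ from $\tau(M)$ onto the set of subsets of $M$ definable with parameters, such that $\Psi$ commutes with $\mathrm{Aut}(M)$.

*Proof:* For $k<\omega$ and $z\in\tau(k)$ define a relation on $S$ by
$$R_{k,z}(x,\bar a)\quad\textit{iff}\quad \bar a:k\to S\text{ is injective and }x\in\Phi(\tau(\bar a)z).$$
The language is countable. The subsets of $S^k$ definable without parameters form a countable subset of $\mathcal P(S^k)$, so there are only finitely many. By Ryll-Nardzewski's Theorem, the theory of this structure is $\aleph_0$-categorical. Let $M$ be its countable model, and for injective $\bar a:k\to M$ put
$$\Psi(\tau(\bar a)z):=\{x\in M:R_{k,z}(x,\bar a)\}.$$

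For given $z$ and $z'$, the truth of $\tau(\bar a)z=\tau(\bar a')z'$ depends only on the equalities among the entries of $\bar a$ and $\bar a'$. So a scheme of first-order sentences says that $\Psi$ is well defined and injective. These sentences hold in $S$, and hence in $M$.

Let $\theta(x,\bar y)$ be a formula. The number of entries of $\Phi^{-1}(\{x:\theta(x,\bar y)\})$ is a function of $\bar y$, and so it is bounded. Thus a single sentence, true in $S$, says that every set defined by $\theta$ is defined by one of finitely many $R_{k,z}$ with injective parameters. Hence $\Psi$ is onto. It clearly commutes with automorphisms. ∎

Call a subgroup $U$ of $\mathrm{Aut}(M)$ *open* if it contains $\mathrm{fix}(E)$ for some finite $E$. An open $U$ has a finite number $t(U)$ of orbits on $M$, and all unions of these orbits are definable with parameters. Lemma 3 therefore gives
$$|\{z\in\tau(M): z\text{ is fixed by }U\}|=2^{t(U)}.\tag{3}$$

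For finite $E\subseteq M$, let $\mathrm{acl}(E)$ be the union of the finite orbits of $\mathrm{fix}(E)$. Call a finite set $B$ *closed* if $\mathrm{acl}(B)=B$. Each $\mathrm{acl}(E)$ is finite and closed, so there are closed sets of arbitrarily large size.

Let $B$ be closed and write $t(B):=t(\mathrm{fix}(B))$. If $z$ is fixed by $\mathrm{fix}(B)$, then its entries form a finite invariant set, and so they lie in $B$. Hence (3) becomes
$$\tau(|B|)=2^{t(B)},\qquad\text{where }t(B)>|B|.\tag{4}$$
The inequality holds because $M\neq B$. We have proved:

**Theorem 2** (ZF): Let $\tau$ be an expression and suppose that $2^{\mathfrak m}=\tau(\mathfrak m)$ for an infinite $\mathfrak m$. Then $\mathrm{seq}$ does not occur in $\tau$, and for infinitely many $n$ the number $\tau(n)$ is a power of $2$ greater than $2^n$. ∎

**Corollary:** If in addition $\tau$ is a polynomial in the $\mathrm{fin}(\mathfrak m^j)$, then $\tau=\mathrm{fin}(p(\mathfrak m))$ for a non-constant $p\neq x$.

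*Proof:* Write $\tau(n)=\sum_i b_i\,2^{p_i(n)}$, with $b_i\geq1$ and distinct polynomials $p_i$ without constant term. Let $p_1$ be the one which is eventually least. Then $p_i(n)-p_1(n)\to\infty$ for $i\neq1$.

Suppose that there are at least two terms, and fix $g$ with $2^g>b_1$. For large $n$, the integer $\tau(n)/2^{p_1(n)}$ exceeds $2^g$ and is congruent to $b_1$ modulo $2^g$. So it is not a power of $2$.

Hence there is only one term, and its coefficient is a power of $2$. This means that $\tau=\mathrm{fin}(p(\mathfrak m))$ for some $p$. Finally, $p(n)>n$ for infinitely many $n$. ∎

## Section 3: $\mathrm{seq}^{1\text{-}1}(S)$ *as a factor of* $\mathcal P(S)$

It remains to exclude products which contain $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$. Theorem 2 would do this if we knew that $n^\star$ is only finitely often a power of $2$. As in [HS1], we use a congruence instead.

There is an additional difficulty. An injective sequence orders its entries, but a member of $\mathrm{fin}(p(S))$ does not. So finite sets may have symmetries, and we have to control them.

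**Fact 4** ([HS1], proof of Theorem 4): If $1\leq k<l$ and both $k^\star$ and $l^\star$ are powers of $2$, then $k^\star$ divides $l-k$.

*Proof:* Since $2^\star=5$, we have $l\geq3$. Put
$$F(x):=\sum_{j\leq l}x(x-1)\cdots(x-j+1).$$
Then $F(n)=n^\star$ for $n\leq l$. Modulo $2$, the polynomial $F$ is $1+x^3$ plus a multiple of $x^2(x+1)^2$. As $k^\star$ and $l^\star$ are even, $k$ and $l$ are odd. Therefore
$$\frac{l^\star-k^\star}{l-k}\equiv F'(1)\equiv1\pmod 2.$$
Since $k^\star$ is a power of $2$ which divides $l^\star-k^\star$, it divides $l-k$. ∎

**Theorem 3** (ZF): Let $v\neq0$ and $p$ be polynomials with natural coefficients, and let $e\geq1$. Then for every infinite $\mathfrak m$,
$$2^{\mathfrak m}\neq v(\mathfrak m)\cdot\mathrm{seq}^{1\text{-}1}(\mathfrak m)^e\cdot\mathrm{fin}(p(\mathfrak m)).$$

*Proof:* Assume equality and take $M$ from Lemma 3. For $k\geq1$ put
$$h(k):=\log_2\bigl(v(k)\,(k^\star)^e\bigr),$$
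so that $h(k)\geq k$.

Suppose that an open group $U$ has $k\geq1$ fixed points in $M$ and $o$ finite orbits on $p(M)$. Then it fixes exactly $v(k)\,(k^\star)^e\,2^{o}$ members of $\tau(M)$. By (3),
$$k^\star\text{ is a power of }2\qquad\text{and}\qquad t(U)=h(k)+o.\tag{5}$$

Choose a closed set $B$ whose size $n\geq1$ is so large that
$$2h(k)+p(k)<k^\star\qquad\text{for all }k\geq n.\tag{6}$$
For finite $D\supseteq B$, let $H_D$ be the group induced on $D$ by those elements of $\mathrm{fix}(B)$ which map $D$ onto itself.

**Fact 5:** Every $H_D$ has odd order.

The group $H_D$ is a quotient of a subgroup of $H_{\mathrm{acl}(D)}$. So we may assume that $D$ is closed, say of size $l$.

Suppose that $\pi\in H_D$ has order $2$. Let $k$ be the number of its fixed points, so that $n\leq k<l$. Let $U$ be the group of automorphisms which induce $\pi$ or the identity on $D$. It contains $\mathrm{fix}(D)$ with index $2$, whence $t(D)\leq2\,t(U)$.

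Since $D$ is closed, $U$ has exactly $k$ fixed points in $M$, and its finite orbits on $p(M)$ are its orbits on $p(D)$. There are $\frac12(p(l)+p(k))$ of these. So (5) gives
$$h(l)+p(l)\leq 2h(k)+p(l)+p(k).$$
With (6) we get $l\leq h(l)<k^\star$. But $k^\star$ and $l^\star$ are powers of $2$ by (5), so $k^\star\leq l-k$ by Fact 4. This contradiction proves Fact 5.

Call a finite set $D$ *definably closed* if $\mathrm{fix}(D)$ fixes no point outside $D$. For $x\notin B$, let $D(x)$ be the set of all fixed points of $\mathrm{fix}(B\cup\{x\})$. It is the least definably closed set containing $B\cup\{x\}$. For definably closed $D\supsetneq B$ put
$$g(D):=|\{x\notin B:D(x)=D\}|.$$

**Fact 6:** $n^\star$ divides $g(D)$.

Indeed, by (5) and Fact 4, the number $n^\star$ divides $|D|-n$. On the other hand, $|D|-n$ is the sum of the $g(D')$ over all definably closed $D'$ with $B\subsetneq D'\subseteq D$. So Fact 6 follows by induction on $|D|$.

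We now count the orbits of $\mathrm{fix}(B)$ on $M\setminus B$. The map $x\mapsto D(x)$ commutes with $\mathrm{fix}(B)$. The orbits lying over the orbit of a given $D$ correspond to the orbits of $H_D$ on $\{x\notin B:D(x)=D\}$. This action is free, because an automorphism which fixes $B$ pointwise and fixes $x$ also fixes $D(x)$ pointwise. Therefore
$$t(B)-n=\sum_D\frac{g(D)}{|H_D|},$$
where $D$ runs through representatives of the finitely many orbits of sets $D(x)$.

Since $n^\star$ is a power of $2$, Facts 5 and 6 show that it divides every summand. The left side is positive by (4), so $t(B)>n^\star$. But (5) and (6) give $t(B)=h(n)+p(n)<n^\star$, a contradiction. ∎

Together these results give the classification announced in Section 0.

**Theorem 4:** Let $\tau$ be a product of natural numbers and of factors $\mathrm{fin}(\mathfrak m^j)$, $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$, $\mathrm{seq}(\mathfrak m)$, or a polynomial with natural coefficients in the $\mathrm{fin}(\mathfrak m^j)$. If ZF is consistent, then the following are equivalent:

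(i) ZF + “there is an infinite $\mathfrak m$ with $2^{\mathfrak m}=\tau(\mathfrak m)$” is consistent;

(ii) $\tau=\mathrm{fin}(p(\mathfrak m))$ for a non-constant polynomial $p\neq x$ with natural coefficients.

*Proof:* Theorem 1 shows that (ii) implies (i). Assume (i). By Theorem 2, $\tau$ is not zero and does not contain $\mathrm{seq}$. By Theorem 3, it has no factor $\mathrm{seq}^{1\text{-}1}(\mathfrak m)$. So $\tau$ is a polynomial in the $\mathrm{fin}(\mathfrak m^j)$, and the Corollary to Theorem 2 gives (ii). ∎
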